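\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\im}{\mathsf i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\hk}{\mathsf p}
\renewcommand{\Re}{\operatorname{Re}}

\title{Airy wanderer line ensembles without a top curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Airy wanderer kernels of Borodin and P\'ech\'e are indexed by Edrei functions $\Phi$. When $\Phi$ has at worst a pole at the origin, Dimitrov lifted the corresponding determinantal point processes to $\N$-indexed line ensembles. He asked whether a $\Z$-indexed lift exists when the singularity is essential. We prove that it does, for every such $\Phi$. The lift has the Brownian Gibbs property, is unique up to relabeling, and depends continuously on $\Phi$. Its curves are labeled at time $+\infty$, through a form of curve separation that is uniform in the number of wanderers.

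We also determine the long-time fluctuations of every curve. Besides Dyson Brownian motions and the Airy line ensemble, a third limit appears, an upside-down Airy line ensemble. For $\Phi(z)=e^{c/z}$ it sits at height $-3c^{1/3}t^{2/3}$ and fluctuates on the scale $t^{4/9}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Preface}
The \emph{Airy line ensemble} describes the edge of many models in the Kardar--Parisi--Zhang universality class. Its finite-dimensional distributions appear in the work of Pr\"ahofer and Spohn \cite{PS}, and Corwin and Hammond \cite{CH} realized it as a sequence of disjoint continuous curves. After a parabola is subtracted it has the \emph{Brownian Gibbs property}. Aggarwal and Huang \cite{AH} proved that this property and the parabolic decay of the top curve characterize it up to an affine shift.

Further Gibbsian ensembles arise by adding \emph{wanderers}, curves that escape along straight lines \cite{AFM,BP,CH}. Borodin and P\'ech\'e \cite[Remark 2]{BP} observed that the kernels with finitely many wanderers have natural limits, in which the integrand of the extended Airy kernel is multiplied by $\Phi(z)/\Phi(w)$ with
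\begin{equation}\label{Phi}
\Phi(z)=e^{c^+z+c^-/z}\prod_{i\ge1}\frac{(1+b_i^+z)(1+b_i^-/z)}{(1-a_i^+z)(1-a_i^-/z)}.
\end{equation}
Functions of this form are familiar from Edrei's classification of doubly infinite totally positive sequences \cite{Ed}.

Dimitrov \cite{D24} defined these kernels rigorously and showed that each one gives a determinantal point process. When $c^-=0$ and only finitely many $a_i^-,b_i^-$ are positive, he lifted the process to an $\N$-indexed Brownian Gibbsian line ensemble. In all other cases $\Phi$ has an essential singularity at the origin. There he predicted that the top curve disappears, and left open whether a $\Z$-indexed line ensemble exists \cite[Section 1.1 and Remark 1.12]{D24}. This case is also excluded from the structural results of \cite{D25} and from the long-time analysis of Clay, Dimitrov, Ding and Fu \cite{CDDF}. To our knowledge the problem has remained open. It presents two difficulties.

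\smallskip
\noindent{\bf I. Regularity.} The construction in \cite{CH}, like more recent ones such as \cite{DSY,DSYZ}, concerns ensembles with a top curve. The usual Gibbsian estimates for a given curve deteriorate with the number of curves above it, and here that number is infinite.

\smallskip
\noindent{\bf II. Labels.} A configuration that is unbounded in both directions has no distinguished point. Local labeling rules destroy the Gibbs property. For instance, if $\cL_0(0)$ is defined as the lowest positive point at time zero, then resampling $\cL_0$ can make it negative.

\smallskip
We solve the problem for all parameters. The labels come from the \emph{curve separation} found in \cite{CDDF}: at large times the curves split into groups, one for each pole of $\Phi$. We prove that the corridors between these groups are empty with a probability that is controlled uniformly in the number of wanderers. A curve can then be labeled by its position relative to one corridor, and this label survives as the number of wanderers grows.

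Section \ref{S12} sets up notation and Section \ref{S13} lists the results that we quote. Our theorems are in Section \ref{S14}, and the method is described in Section \ref{S15}.

\subsection{The Airy wanderer kernels}\label{S12}

\begin{definition}
A \emph{parameter} $\omega$ consists of four nonincreasing summable sequences $a^\pm,b^\pm$ of nonnegative reals, together with $c^+\in\R$ and $c^-\ge0$. We write $\Phi_\omega$ for \eqref{Phi}, $J_a^\pm,J_b^\pm$ for the numbers of positive terms in the four sequences, and
\[
\|\omega\|=|c^+|+c^-+\sum_{i\ge1}(a_i^++a_i^-+b_i^++b_i^-).
\]
We call $\omega$ \emph{singular} if $c^->0$ or $J_a^-+J_b^-=\infty$, and \emph{balanced} if $c^-=0$ and $J_a^-=J_b^-<\infty$. Exchanging $a^\pm$ with $b^\pm$ gives the parameter $\bar\omega$. We write $\omega_n\to\omega$ if $\|\omega_n\|$ is bounded and each of the quantities $a_i^\pm$, $b_i^\pm$ and $c^\pm+\sum_j(a_j^\pm+b_j^\pm)$ converges to its value at $\omega$.
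\end{definition}

Let $\cC_u^\phi=\{u+re^{\pm\im\phi}:r\ge0\}$, oriented upward. Put
\[
\hk_\tau(x,y)=\frac{e^{-(x-y)^2/4\tau}}{\sqrt{4\pi\tau}},\qquad E_\omega(z;s,x)=\Phi_\omega(z)\,e^{z^3/3-sz^2-xz}.
\]

\begin{definition}
We set $K_\omega(s,x;t,y)=R_\omega(s,x;t,y)-{\bf 1}\{s<t\}\hk_{t-s}(x,y)$, where
\begin{equation}\label{R}
R_\omega(s,x;t,y)=\frac1{2\pi\im}\int_{-\im}^{\im}e^{(t-s)w^2+(y-x)w}dw
+\frac1{(2\pi\im)^2}\int_{\cC_{-1}^{\pi/4}}\!dz\int_{\cC_1^{3\pi/4}}\!dw\,\frac{E_\omega(z;s,x)}{(z-w)E_\omega(w;t,y)}.
\end{equation}
\end{definition}

This is the kernel $K_{a,b,c}$ of \cite[Definition 1.3]{D24} with the parabola subtracted. Indeed, shifting $z$ by $s$ and $w$ by $t$ gives
\[
K_{a,b,c}(s,x+s^2;t,y+t^2)=e^{xs+2s^3/3}\,K_\omega(s,x;t,y)\,e^{-yt-2t^3/3},
\]
and the exponential factors cancel in determinants.

\begin{definition}
A \emph{line ensemble} is a family of random continuous functions $\cL_i:\R\to\R$, indexed by $\Z$ or by a set $\{k,k+1,\dots\}$, such that almost surely $\cL_i(t)>\cL_{i+1}(t)$ for all $i,t$. In the second case we put $\cL_i\equiv+\infty$ for $i<k$. The ensemble is a \emph{lift} of $K_\omega$ if, for each finite $\mathsf S\subset\R$, the points $(s,\cL_i(s))\in\mathsf S\times\R$ form a determinantal process with kernel $K_\omega$, with respect to counting measure times Lebesgue measure.
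\end{definition}

\begin{definition}
Boundary data on $[\alpha,\beta]$ consist of $\vec x,\vec y\in\R^k$, a continuous ceiling $f$ (or $f\equiv\infty$) and a continuous floor $g$ (or $g\equiv-\infty$). They are \emph{admissible} if $f>g$ on $[\alpha,\beta]$, $f(\alpha)>x_1>\dots>x_k>g(\alpha)$ and $f(\beta)>y_1>\dots>y_k>g(\beta)$. The \emph{avoiding law} is then the law of independent Brownian bridges $B_j$ from $x_j$ to $y_j$, with transition density $\hk$, conditioned on $f>B_1>\dots>B_k>g$.

A line ensemble has the \emph{Brownian Gibbs property} if the following holds for all indices $k_1\le k_2$ and all $\alpha<\beta$. Given the values of $\cL$ off $\{k_1,\dots,k_2\}\times(\alpha,\beta)$, the curves $\cL_{k_1},\dots,\cL_{k_2}$ on $[\alpha,\beta]$ have the avoiding law with their own endpoints, ceiling $\cL_{k_1-1}$ and floor $\cL_{k_2+1}$.
\end{definition}

Our bridges have diffusion parameter $2$. Dividing all heights by $\sqrt2$ gives the convention of \cite{CH,D24}.

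\subsection{Ensembles with a top curve}\label{S13}
The next proposition collects \cite[Lemma 1.4, Theorems 1.8 and 1.10]{D24} and \cite[Proposition 1.10, Theorem 1.15]{D25}. Note that $c^+$ acts by a vertical translation.

\begin{proposition}\label{Known}
Suppose that $c^-=J_a^-=J_b^-=0$.
\begin{enumerate}
\item[(a)] $K_\omega$ has an $\N$-indexed lift $\cL^\omega$ with the Brownian Gibbs property.
\item[(b)] The ensemble $t\mapsto\cL^\omega(-t)$ has the law of $\cL^{\bar\omega}$.
\item[(c)] As $t\to\infty$, $\cL_k^\om(t)/t\to-2/a_k^+\in[-\infty,0)$ in probability.
\item[(d)] In \eqref{R} one may delete the single integral and use instead the contours $\cC_\alpha^{\pi/4}$ and $\cC_0^{3\pi/4}$, for any $0<\alpha<1/a_1^+$.
\end{enumerate}
\end{proposition}

When $\Phi_\omega\equiv1$, this is the parabolic Airy line ensemble $\cL^{\rm Ai}$.

Now let $\omega$ be balanced. Since
\[
\frac{1+b/z}{1-a/z}=-\frac ba\cdot\frac{1+z/b}{1-z/a},
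\]
we have $K_\omega=K_{\omega'}$, where $\omega'$ has no minus parameters and the reciprocals of the positive $a_i^-,b_i^-$ have been inserted into $a^+,b^+$. We define
\begin{equation}\label{Bal}
\cL_i^\omega=\cL^{\omega'}_{i+J_a^-}\qquad\text{for }i>-J_a^-.
\end{equation}
Every $\omega$ is a limit of balanced parameters $\omega_n$. To see this, keep the plus parameters and take $n$ positive minus parameters of each kind, namely
\begin{equation}\label{Approx}
a_i^-+\varepsilon_n,\quad b_i^-+\varepsilon_n\qquad(1\le i\le n),\qquad \varepsilon_n=\frac{c^-}{2n}+\frac1{n^2}.
\end{equation}

We also use the following general facts. A locally bounded kernel determines the law of a determinantal process, and locally uniform convergence of kernels implies weak convergence of the processes in the vague topology \cite[Propositions 2.13(3) and 2.18]{D24}. Avoiding laws are stochastically increasing in $\vec x,\vec y,f,g$ \cite[Lemmas 2.6 and 2.7]{CH}. A Brownian bridge whose endpoints lie strictly on one side of a fixed continuous curve almost surely does not touch that curve without crossing it \cite[Corollary 2.9]{CH}.

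\subsection{Main results}\label{S14}
By a \emph{pole} we always mean a positive pole of $\Phi_\omega$, that is, one of the numbers $1/a_i^+$ or $a_i^-$ lying in $(0,\infty)$. Poles can accumulate only at $0$ and $\infty$. A number $v>0$ is \emph{regular} if it is not a pole, and a \emph{gap} is a maximal interval of regular numbers. For regular $v$ put
\[
\kappa(v)=\kappa_\omega(v)=\#\{i:a_i^+>1/v\}-\#\{i:a_i^->v\}\in\Z.
\]
This function is constant on gaps and jumps up by $m$ at a pole of order $m$.

Our first result answers the question from \cite{D24}.

\begin{theorem}\label{T1}
Let $\omega$ be singular.
\begin{enumerate}
\item[(a)] $K_\omega$ has a $\Z$-indexed lift $\cL^\omega$ with the Brownian Gibbs property such that, for each regular $v$, almost surely
\begin{equation}\label{Norm}
\cL^\omega_{\kappa(v)}(t)>-2vt>\cL^\omega_{\kappa(v)+1}(t)\qquad\text{for all large }t.
\end{equation}
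The ensemble $t\mapsto\cL^\omega(-t)$ has the law of $\cL^{\bar\omega}$.
\item[(b)] Every lift $\cL$ of $K_\omega$ is $\Z$-indexed, and there is a random integer $D$ such that $(\cL_{i+D})_{i\in\Z}$ has the law of $\cL^\omega$. If $\cL$ satisfies \eqref{Norm} for one regular $v$, then it has the law of $\cL^\omega$.
\end{enumerate}
\end{theorem}

Weak convergence of ensembles, written $\Rightarrow$, refers to uniform convergence on compact sets of indices and times.

\begin{theorem}\label{T2}
If each $\omega_n$ is singular or balanced, and $\omega_n\to\omega$ with $\omega$ singular, then $\cL^{\omega_n}\Rightarrow\cL^\omega$.
\end{theorem}

\begin{remark}
The choice $\Phi(z)=((z+\varepsilon)/(z-\varepsilon))^m$ gives the Airy process with $m$ wanderers of \cite{AFM}. If $m\to\infty$ and $2m\varepsilon\to c>0$, then by Theorem \ref{T2} its curves with indices $m+i$ converge to the ensemble with $\Phi(z)=e^{c/z}$.
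\end{remark}

The last theorem needs some scaling constants. Suppose that $\omega$ is singular and $J_a^-<\infty$. Let $\nu=c^-\delta_0+\sum_i\mathrm{Leb}|_{[0,b_i^-]}$, which is a finite nonzero measure. For $T>0$ define $\zeta_T>0$, $X_T$ and $\sigma_T>0$ by
\begin{equation}\label{Scales}
\int\frac{\nu(db)}{(\zeta_T+b)^3}=T,\qquad
X_T=-2T\zeta_T-\int\frac{\nu(db)}{(\zeta_T+b)^2},\qquad
\sigma_T^3=3\int\frac{\nu(db)}{(\zeta_T+b)^4}.
\end{equation}
As a function of $\zeta_T$, the first integral decreases from $\infty$ to $0$. So $\zeta_T$ is well defined and tends to $0$ as $T\to\infty$. Finally, let $\lambda^m$ be standard $\beta=2$ Dyson Brownian motion with $m$ particles started from zero.

\begin{theorem}\label{T3}
Let $\omega$ be singular and let $T\to\infty$.
\begin{enumerate}
\item[(a)] If $q$ is a pole of order $m$ and $k=\kappa(q-)$, then
\[
\Big(T^{-1/2}\big(\cL^\omega_{k+i}(Ts)+2qTs\big)\Big)_{1\le i\le m,\,s>0}\Rightarrow\big(\lambda_i^m(2s)\big)_{1\le i\le m,\,s>0}.
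\]
\item[(b)] If $J=J_a^+<\infty$, then
\[
\big(\cL^\omega_{J+i}(T+s)+T^2+2Ts-c^+\big)_{i\ge1,\,s\in\R}\Rightarrow\cL^{\rm Ai}.
\]
\item[(c)] If $J=J_a^-<\infty$, then
\[
\Big(-\sigma_T^{-1}\big(\cL^\omega_{1-J-i}(T+\sigma_T^2s)-X_T+2\zeta_T\sigma_T^2s\big)\Big)_{i\ge1,\,s\in\R}\Rightarrow\cL^{\rm Ai}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Each index in $\Z$ occurs in exactly one of these limits, and the limits at $-\infty$ follow by reflection. For ensembles without minus parameters, (a) and (b) are \cite[Theorems 1.14 and 1.16]{CDDF}. Part (c) has no counterpart there. For $\Phi(z)=e^{c/z}$ one finds
\[
X_T=-3c^{1/3}T^{2/3},\qquad \sigma_T=3^{1/3}c^{-1/9}T^{4/9}.
\]
In that case both $\cL_1^\omega(T)+T^2$ and $(X_T-\cL_0^\omega(T))/\sigma_T$ converge to the GUE Tracy--Widom law. The closest precedent we know for (c) is the hard-to-soft edge transition under Gaussian perturbations, studied at a single time by Claeys and Doeraene \cite{CD}.
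\end{remark}

\subsection{Key ideas and paper outline}\label{S15}
The starting point is the idea behind \cite{CDDF}. To follow curves of a given slope, one moves the contours of the kernel across the poles that belong to higher curves. These poles contribute little at large times, and the corresponding points leave the window of observation. In \cite{CDDF} finitely many residues are estimated one at a time. In Section \ref{S2} we enclose all the crossed singularities in one loop. The resulting estimates do not depend on how many poles the loop contains, and they tolerate an essential singularity. The loop is negligible in Theorem \ref{T3}(a) and (b), but it produces the limit in (c).

Section \ref{S3} deals with difficulty I. We bound increments of linear statistics in terms of the size of the kernel. Fourth-moment estimates of this kind go back to \cite{PS,J}; see also \cite{KT}. The manipulation that removes the heat kernel from the determinant is related to the path-integral formulas of \cite{PS,BCR}. The bound gives short horizontal segments that no curve can cross, which control all curves at once without reference to their indices. It also shows that, with high probability, no curve meets the ray $x=-2vt$ after a large time.

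Section \ref{S4} proves the finite-dimensional version of Theorem \ref{T3}, allowing curves that might be infinite. Section \ref{S5} deals with difficulty II. We take limits of balanced ensembles, use the ray to keep track of labels, and use Section \ref{S4} to show that no curve is lost to infinity. This gives Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is completed in Section \ref{S6}.

\section{Kernel estimates and convergence}\label{S2}
We first rewrite $R_\omega$ using contours adapted to a gap, and then estimate it along rays and in the three regimes of Theorem \ref{T3}. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{A contour formula for each gap}

\begin{lemma}\label{Growth}
\emph{(a)} Let $0<d\le1$ and $|z|\ge d$. If $|z-q|\ge d\max(|z|,|q|)$ for all poles $q$, then
\[
|\Phi_\omega(z)|\le\exp\big(d^{-1}\|\omega\|(|z|+d^{-1})\big).
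\]
The same holds for $1/\Phi_\omega$, with the negative zeros of $\Phi_\omega$ in place of the poles.

\emph{(b)} If $\omega_n\to\omega$, then $\Phi_{\omega_n}\to\Phi_\omega$ off the real axis, and $R_{\omega_n}\to R_\omega$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Part (a) follows from $|1+u|\le e^{|u|}$ and $|1-u|^{-1}\le\exp(|u|/|1-u|)$.

For (b), write the factors of \eqref{Phi} as $e^u\cdot(1+u)e^{-u}$ and $e^u\cdot(1-u)^{-1}e^{-u}$. The product of $e^{c^+z+c^-/z}$ with all the terms $e^u$ converges by assumption. The remaining factors converge individually and are $1+O(u^2)$. By monotonicity, the squares of the parameters with index greater than $m$ sum to at most $\|\omega_n\|^2/m$. This gives $\Phi_{\omega_n}\to\Phi_\omega$. The contours in \eqref{R} cross transversally, so $|z-w|^{-1}$ is locally integrable on their product. Part (a) and dominated convergence finish the proof.
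\end{proof}

We use part (a) on $z$-contours that end in rays with angles in $\pm[\pi/5,\pi/4]$, and on $w$-contours that end in rays with angles in $\pm[2\pi/3,3\pi/4]$. There it gives
\begin{equation}\label{Cubic}
|\Phi_\omega(z)e^{z^3/3}|\le Ce^{-c|z|^3},\qquad |\Phi_\omega(w)e^{w^3/3}|^{-1}\le Ce^{-c|w|^3}.
\end{equation}
This decay justifies the deformations near infinity and the uses of Fubini's theorem in this section.

\begin{definition}
A \emph{contour system} for a gap consists of three disjoint simple curves $\gamma_0,\gamma_-,\gamma_+$. Each is symmetric about $\R$ and is made of at most ten segments, rays and circular arcs. The curve $\gamma_0$ is a clockwise loop that meets $\R$ at one negative point and at one point of the gap. The curves $\gamma_-$ and $\gamma_+$ are oriented upward, meet $\R$ once, inside the gap, and end in rays with angles $\pm2\pi/3$ and $\pm\pi/5$, respectively. From left to right the gap is crossed by $\gamma_0,\gamma_-,\gamma_+$. For $j=1,2$ put
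\begin{equation}\label{Rj}
R^{(j)}(s,x;t,y)=\frac1{(2\pi\im)^2}\int_{\gamma_0\cup\gamma_+}dz\int_{\gamma_-}dw\,\frac{E_\omega(z;s,x)}{(z-w)^jE_\omega(w;t,y)}.
\end{equation}
\end{definition}

By Cauchy's theorem, $R^{(j)}$ is the same for all systems belonging to a given gap. If $v>2\delta>0$ and $[v-2\delta,v+2\delta]$ contains no pole, the \emph{standard system} at $v$ is
\begin{equation}\label{Std}
\gamma_0=\partial\big([-\delta,v-\delta]\times[-\delta/2,\delta/2]\big),\qquad\gamma_-=\cC_v^{2\pi/3},\qquad\gamma_+=\cC_{v+\delta}^{\pi/5}.
\end{equation}
On it, \eqref{Cubic} holds with constants that depend only on $v$, $\delta$ and an upper bound for $\|\omega\|$.

Suppose that $\omega_n\to\omega$ and that $v$ is regular for $\omega$. The parameter sequences are monotone and converge termwise to sequences that tend to zero. Hence
\begin{equation}\label{Stable}
\text{for all large $n$, one $\delta$ serves for $\omega_n$ and $\omega$, and }\kappa_{\omega_n}(v)=\kappa_\omega(v).
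\end{equation}

\begin{lemma}\label{Loop}
For every parameter $\omega$ and every gap, $R^{(1)}=R_\omega$.
\end{lemma}

\begin{proof}
We use a standard system. Suppose first that $\omega$ has no minus parameters, and start from Proposition \ref{Known}(d) with $\alpha<v-2\delta$. Replace the $z$-contour by the union of $\gamma_+$ and the clockwise rectangle $\gamma'=\partial([\alpha,v-\delta]\times[-\delta/2,\delta/2])$.

Next move the $w$-contour to $\gamma_-$. The only singularity crossed is $w=z$ for $z\in\gamma'$. Up to sign, its residue is $e^{(t-s)z^2+(y-x)z}$, which is entire and so integrates to zero over $\gamma'$. Finally enlarge $\gamma'$ to $\gamma_0$, which crosses no singularity.

This proves the lemma without minus parameters, and hence for balanced parameters. For general $\omega$, pass to the limit along \eqref{Approx}, using Lemma \ref{Growth}, \eqref{Stable} and dominated convergence.
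\end{proof}

\subsection{Moving frames and decay along rays}
A \emph{frame} is a quadruple $(t_0,x_0,\zeta,\sigma)$ of reals with $\sigma\ne0$. In this frame a curve $\cL_i$ becomes
\[
\hat\cL_i(s)=\sigma^{-1}\big(\cL_i(t_0+\sigma^2s)-x_0+2\zeta\sigma^2s\big).
\]
Put $Z=\sigma(z-\zeta)$, $W=\sigma(w-\zeta)$ and $\Theta(z)=E_\omega(z;t_0,x_0)$. Then
\[
E_\omega(z;t_0+\sigma^2s,\,x_0-2\zeta\sigma^2s+\sigma x)=\Theta(z)\,e^{-sZ^2-xZ}\,e^{\sigma^2\zeta^2s-\sigma\zeta x}.
\]
Multiply the kernel by the Jacobian $|\sigma|$ and conjugate away the last factor. The heat kernel then returns to its original form. So the transformed points are determinantal with kernel $\hat R^{(1)}-{\bf 1}\{s<t\}\hk_{t-s}$, where
\begin{equation}\label{Hat}
\hat R^{(j)}(s,x;t,y)=\frac{\operatorname{sgn}\sigma}{(2\pi\im)^2}\iint\frac{\Theta(z)}{\Theta(w)}\,e^{-sZ^2-xZ+tW^2+yW}\frac{dZ\,dW}{(Z-W)^j},
\end{equation}
integrated over the images of the contours in \eqref{Rj}.

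We record two consequences of \eqref{Hat}. First, the expected number of points in $[x,y]$ at time $s$ is
\begin{equation}\label{Mean}
\int_x^y\hat R^{(1)}(s,u;s,u)\,du=\hat R^{(2)}(s,x;s,x)-\hat R^{(2)}(s,y;s,y).
\end{equation}
Up to sign, a diagonal value of $\hat R^{(2)}$ equals the value of $R^{(2)}$ at the corresponding point in the original coordinates. Second, since $\int\hk_\tau(x,x')e^{-x'Z}dx'=e^{\tau Z^2-xZ}$, for $s<t$ we have
\begin{equation}\label{Heat}
\begin{split}
\hat R^{(1)}(s,x;u,y)&=\int\hk_{t-s}(x,x')\hat R^{(1)}(t,x';u,y)\,dx',\\
\hat R^{(1)}(u,x;t,y)&=\int\hat R^{(1)}(u,x;s,y')\hk_{t-s}(y',y)\,dy'.
\end{split}
\end{equation}

Let $I$ be a compact interval. We say that $\hat R^{(j)}$ is \emph{$(M,B)$-bounded on $I$} if
\[
|\hat R^{(j)}(s,x;t,y)|\le Me^{B(x^2+y^2)}\qquad\text{for }s,t\in I,\ x,y\in\R.
\]
We always verify this by showing that, on the contours and for $s,t\in I$,
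\begin{equation}\label{Dom}
|Z-W|\ge c,\qquad\Big|\frac{\Theta(z)}{\Theta(w)}e^{-sZ^2+tW^2}\Big|\le Me^{-c|Z|^2-c|W|^2}.
\end{equation}
Indeed, $|xZ|\le c|Z|^2/2+x^2/2c$, and the contours have length $O(\rho)$ in any disc of radius $\rho$. Thus \eqref{Dom} makes $\hat R^{(j)}$ $(CM,B)$-bounded, with $C,B$ depending only on $c$. It also shows that the region $|Z|+|W|\ge\rho$ contributes at most $CMe^{-c\rho^2/8}e^{B(x^2+y^2)}$ to \eqref{Hat}.

\begin{proposition}\label{Ray}
Take $v,\delta$ as in \eqref{Std}, use the gap containing $v$, and fix a compact interval $I$. There are $B,C,c>0$, depending only on $v,\delta,I$ and an upper bound for $\|\omega\|$, with the following properties.
\begin{enumerate}
\item[(a)] $R_\omega$ is $(C,B)$-bounded on $I$.
\item[(b)] For $T\ge0$, in the frame $(T,-2vT,v,1)$, both $\hat R^{(1)}$ and $\hat R^{(2)}$ are $(Ce^{-cT},B)$-bounded on $[0,1]$. In particular, $|R^{(2)}(T,-2vT;T,-2vT)|\le Ce^{-cT}$.
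\end{enumerate}
\end{proposition}

\begin{proof}
Use the standard system. Part (a) follows from \eqref{Cubic} in the frame $(0,0,0,1)$. In the frame of (b),
\[
\frac{\Theta(z)}{\Theta(w)}=\frac{\Phi_\omega(z)e^{z^3/3}}{\Phi_\omega(w)e^{w^3/3}}\,e^{-TZ^2+TW^2}.
\]
We have $\Re Z^2\ge3\delta^2/4$ on $\gamma_0\cup\gamma_+$ and $\Re W^2\le0$ on $\gamma_-$. So \eqref{Cubic} gives \eqref{Dom} with $M=Ce^{-3\delta^2T/4}$.
\end{proof}

\subsection{The three long-time limits}
To the three cases of Theorem \ref{T3} we attach the following data:
\begin{enumerate}
\item[(a)] the frame $(0,0,q,\sqrt T)$ and the gap with right endpoint $q$;
\item[(b)] the frame $(T,c^+-T^2,T,1)$ and the unbounded gap;
\item[(c)] the frame $(T,X_T,\zeta_T,-\sigma_T)$ and the gap with left endpoint $0$.
\end{enumerate}

\begin{proposition}\label{Limits}
Let $\omega$ be singular and let $I$ be a compact interval, contained in $(0,\infty)$ in case (a). In each case $\hat R^{(1)}$ is $(M,B)$-bounded on $I$ for large $T$, with $M,B$ independent of $T$. Moreover, for $j=1,2$, uniformly for $s,t\in I$ and bounded $x,y$,
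\begin{equation}\label{Lim}
\hat R^{(j)}(s,x;t,y)\to\frac1{(2\pi\im)^2}\int_{\cC_{u+1}^{\pi/5}}\!dZ\int_{\cC_u^{2\pi/3}}\!dW\,\frac{F(Z)}{F(W)}\,\frac{e^{-sZ^2-xZ+tW^2+yW}}{(Z-W)^j}.
\end{equation}
Here $F(Z)=Z^{-m}$ and $u=-2$ in case (a), while $F(Z)=e^{Z^3/3}$ and $u=0$ in cases (b) and (c).
\end{proposition}

\begin{remark}\label{Ident}
Take $j=1$ and subtract ${\bf 1}\{s<t\}\hk_{t-s}$. In cases (b) and (c) we obtain the kernel of $\cL^{\rm Ai}$. In case (a), close the $Z$-contour into a circle about $0$ and make the $W$-contour vertical. The result is the correlation kernel of $\lambda^m(2\,\cdot)$, by \cite[Proposition 2.6]{CDDF}.
\end{remark}

\begin{proof}
In each case it is enough to prove \eqref{Dom} uniformly in $T$ and to find the limit of the integrand for bounded $Z,W$. We treat one case in each of Steps 1 and 2, and case (c) in Steps 3 and 4.

\medskip
\noindent{\bf Step 1.} In case (a), choose $\delta<q/2$ so that $q$ is the only pole in $[q-2\delta,q+2\delta]$. Take $\gamma_0$ as in \eqref{Std} with $q$ in place of $v$, and put $\gamma_-=\cC^{2\pi/3}_{q-2/\sqrt T}$ and $\gamma_+=\cC^{\pi/5}_{q-1/\sqrt T}$.

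The function $U(z)=(z-q)^m\Phi_\omega(z)e^{z^3/3}$ is holomorphic and nonzero near $q$. Together with Lemma \ref{Growth}(a), this shows that $U$ is bounded on $\gamma_0\cup\gamma_+$ and $1/U$ is bounded on $\gamma_-$, uniformly for large $T$. We have
\[
\frac{\Theta(z)}{\Theta(w)}=\frac{W^m}{Z^m}\cdot\frac{U(z)}{U(w)}.
\]
On the contours, $|Z|\ge c$, $|Z-W|\ge c$, $\Re Z^2\ge c|Z|^2-C$ and $\Re W^2\le-c|W|^2+C$. Since $\min I>0$, this gives \eqref{Dom}. The image of $\gamma_0$ recedes to infinity, and $U(z)/U(w)\to1$ for bounded $Z,W$. This proves \eqref{Lim}.

\medskip
\noindent{\bf Step 2.} In case (b), fix a loop $\gamma_0$ around $0$ and all the poles, and put $\gamma_-=\cC_T^{2\pi/3}$ and $\gamma_+=\cC_{T+1}^{\pi/5}$. Let $\Phi^-$ be the part of \eqref{Phi} that involves the minus parameters. Then
\[
\frac{\Theta(z)}{\Theta(T)}=e^{Z^3/3}\,\Pi_T(Z),
\]
where
\[
\Pi_T(Z)=\frac{\Phi^-(T+Z)}{\Phi^-(T)}\prod_{i\ge1}\Big(1+\frac{b_i^+Z}{1+b_i^+T}\Big)\prod_{i=1}^J\Big(1+\frac Z{T-1/a_i^+}\Big)^{-1}.
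\]
The first factor tends to $1$ uniformly on $\gamma_\pm$, because these contours are at distance at least $cT$ from the origin. Since $\sum_ib_i^+/(1+b_i^+T)\to0$, we have $\Pi_T\to1$ on bounded sets.

On $\gamma_+$ we have $\Re Z>0$, so $|\Pi_T(Z)|\le Ce^{C|Z|}$. On $\gamma_-$ we have $|1+bW|\ge\sqrt3/2$ for all $b\ge0$, so $|\Pi_T(W)|^{-1}\le Ce^{C|W|}$. On $\gamma_0$ we have $Z=-T+O(1)$ and $|\Pi_T(Z)|\le CT^J$. Hence $|\Theta(z)/\Theta(w)|\le Ce^{-c|Z|^3-c|W|^3}$ on all the contours. This gives \eqref{Dom} and \eqref{Lim}.

\medskip
\noindent{\bf Step 3.} In case (c), write $\zeta=\zeta_T$ and $\Lambda=\sigma_T\zeta$. We first compare the scales. Since $\omega$ is singular and $J_a^-<\infty$, either $c^->0$ or $J_b^-=\infty$. Therefore
\[
\Lambda^3=\frac{3c^-}\zeta+\sum_i\Big(1-\frac{\zeta^3}{(\zeta+b_i^-)^3}\Big)\to\infty.
\]
From \eqref{Scales} we get $\sigma_T^3\le3T/\zeta$. H\"older's inequality gives $\int(\zeta+b)^{-l}\nu(db)\le CT^{l/3}$ for $l=1,2$. Consequently
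\begin{equation}\label{Compare}
T\ge\Lambda\sigma_T^2/3,\qquad T\zeta^2\ge\Lambda^3/3,\qquad X_T=o(T).
\end{equation}

For $z\notin(-\infty,0]$ we can write
\[
\Theta(z)=z^JU(z)e^{\Psi(z)},\qquad\Psi(z)=\int\frac{\nu(db)}{z+b}-Tz^2-X_Tz,
\]
where now
\[
U(z)=e^{z^3/3+c^+z}\prod_{i\ge1}\frac{1+b_i^+z}{1-a_i^+z}\prod_{i=1}^J\frac1{z-a_i^-}.
\]
Fix $r>0$ such that $U$ is holomorphic and nonzero for $|z|\le4r$. The estimates above show that $\log|\Theta(\zeta)|=o(T)$.

The definitions \eqref{Scales} say that $\Psi'(\zeta)=\Psi''(\zeta)=0$. Subtracting from $1/(z+b)$ its quadratic Taylor polynomial at $\zeta$ therefore gives
\begin{equation}\label{Taylor}
\Psi(z)-\Psi(\zeta)=-(z-\zeta)^3\int\frac{\nu(db)}{(\zeta+b)^3(z+b)}.
\end{equation}
Here $z=\zeta-Z/\sigma_T=\zeta(1-Z/\Lambda)$. Thus, uniformly for bounded $Z$,
\begin{equation}\label{Local}
\Theta(z)/\Theta(\zeta)\to e^{Z^3/3}.
\end{equation}

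\medskip
\noindent{\bf Step 4.} Let $\gamma_0$ be the clockwise boundary of the annular sector
\[
\{\zeta+\rho e^{\im\phi}:\ \sigma_T^{-1}\le\rho\le r,\ |\phi-\pi|\le\pi/5\},
\]
which contains $0$ in its interior for large $T$. Let $\gamma_-$ consist of the segments from $\zeta$ to $\zeta+re^{\pm\pi\im/3}$, continued by rays with angles $\pm2\pi/3$. Let $\gamma_+=\cC_{3r}^{\pi/5}$. This is a contour system for the gap. Seen from $\zeta$, the $z$-contours are separated from $\gamma_-$ by an angle of at least $2\pi/15$, and $|Z|\ge1$ on them. So $|Z-W|\ge c$.

Put $\chi(\rho)=\rho^3/(1+\rho/\Lambda)$. We claim that on these contours
\begin{equation}\label{Chi}
|\Theta(z)/\Theta(\zeta)|\le Ce^{-c\chi(|Z|)},\qquad|\Theta(\zeta)/\Theta(w)|\le Ce^{-c\chi(|W|)}.
\end{equation}
On the inner arc of $\gamma_0$ this follows from \eqref{Local}.

Next consider the segments. For $z=\zeta+\rho e^{\im\phi}$,
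\[
\Re\frac{(z-\zeta)^3}{z+b}=\rho^3\,\frac{(\zeta+b)\cos3\phi+\rho\cos2\phi}{|z+b|^2},\qquad|z+b|\le\zeta+b+\rho\le(\zeta+b)(1+\rho/\zeta).
\]
For $\phi=\pm4\pi/5$ both cosines equal $\cos(2\pi/5)>3/10$. For $\phi=\pm\pi/3$ both are at most $-1/2$. By \eqref{Taylor},
\[
\Re\big(\Psi(z)-\Psi(\zeta)\big)\le-\chi(|Z|)/10,\qquad\Re\big(\Psi(w)-\Psi(\zeta)\big)\ge\chi(|W|)/10
\]
on the segments of $\gamma_0$ and $\gamma_-$, respectively. On these segments $U^{\pm1}$ is bounded, $|z/\zeta|\le1+|Z|$ and $|w|\ge\zeta$. So \eqref{Chi} holds there.

The remaining pieces are the outer arc of $\gamma_0$, the contour $\gamma_+$, and the rays of $\gamma_-$. All of them are at distance at least $r/2$ from $\zeta$. On the first two, $\Re(z-\zeta)^2\ge\cos(2\pi/5)|z-\zeta|^2$ and $\Phi_\omega(z)e^{z^3/3}$ is bounded. On the rays of $\gamma_-$, $\Re(w-\zeta)^2\le-|w-\zeta|^2/2$ and $(\Phi_\omega(w)e^{w^3/3})^{-1}$ is bounded. Moreover,
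\[
-Tz^2-X_Tz=-T(z-\zeta)^2+o(T)(1+|z-\zeta|),\qquad\log|\Theta(\zeta)|=o(T).
\]
So the two ratios in \eqref{Chi} are at most $e^{-cT|z-\zeta|^2}$ and $e^{-cT|w-\zeta|^2}$. By \eqref{Compare}, $T|z-\zeta|^2\ge\Lambda|Z|^2/3\ge\chi(|Z|)/3$, and likewise for $w$. This proves \eqref{Chi}.

Since $\chi(\rho)\ge\frac12\min(\rho^3,\Lambda\rho^2)$ and $\Lambda\to\infty$, \eqref{Chi} implies \eqref{Dom} for large $T$. On bounded sets, the $Z$-contour eventually consists of the rays $\arg Z=\pm\pi/5$, $|Z|\ge1$, joined by an arc through $1$, and it is oriented upward. The $W$-contour eventually agrees there with $\cC_0^{2\pi/3}$ oriented downward. This reversal cancels $\operatorname{sgn}\sigma=-1$. We now apply \eqref{Local} and deform the limiting $Z$-contour to $\cC_1^{\pi/5}$, which gives \eqref{Lim}.
\end{proof}

\section{Path regularity and curve separation}\label{S3}
Here we convert bounds on the kernel into statements about paths. Neither the Gibbs property nor a top curve is used. In Lemmas \ref{Moment} and \ref{Barrier}, $\hat\cL$ is a lift of some $K_\omega$ viewed in some frame, and $\hat R=\hat R^{(1)}$ is $(M,B)$-bounded on a compact interval $I$.

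\subsection{Increments of linear statistics}
For a nonnegative Lipschitz function $f$ with compact support, put $\xi_t(f)=\sum_if(\hat\cL_i(t))$.

\begin{lemma}\label{Moment}
Almost surely, each compact subset of $I\times\R$ is met by only finitely many curves. There is a constant $C=C(f,B,I)$ such that $\E\xi_t(f)\le CM$ for $t\in I$ and
\begin{equation}\label{Holder}
\E\sup_{s,t\in I,\ s\ne t}\frac{|\xi_t(f)-\xi_s(f)|^4}{|t-s|^{1/2}}\le C(M+M^4).
\end{equation}
\end{lemma}

\begin{proof}
The bound on the mean is immediate. In Step 1 we compute the cumulants of an increment, in Step 2 we estimate them, and in Step 3 we pass to paths.

\medskip
\noindent{\bf Step 1.} Fix $s<t$ in $I$ with $\tau=t-s\le1/(16B)$. On $\{s,t\}\times\operatorname{supp}f$ the correlation kernel is $\hat R-P$. Here $P(s,x;t,y)=\hk_\tau(x,y)$, and $P$ vanishes for the other three pairs of times. Let $g(s,x)=e^{-\theta f(x)}-1$ and $g(t,y)=e^{\theta f(y)}-1$.

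We work with formal power series in $\theta$ whose coefficients are bounded kernels. The trace is the integral over the diagonal, and it is cyclic. Expanding the correlation functions into cycles gives the usual identity
\[
\log\E e^{\theta(\xi_t(f)-\xi_s(f))}=\operatorname{tr}\log(1+g\hat R-gP).
\]
Since $(gP)^2=0$, we have $1+g\hat R-gP=(1-gP)(1+(g+gPg)\hat R)$. Cyclicity makes $\operatorname{tr}\log$ additive over products, and $\operatorname{tr}\log(1-gP)=-\operatorname{tr}gP=0$. So the series equals
\[
\sum_{k\ge1}\frac{(-1)^{k-1}}k\operatorname{tr}\big((g+gPg)\hat R\big)^k.
\]
Each factor $g+gPg$ contributes three terms: $g$ at time $s$, $g$ at time $t$, and $gPg$. We use \eqref{Heat} to write the first two as integrals against $\hk_\tau(x,y)$, like the third. Their weights then add up to
\[
g(s,x)+g(t,y)+g(s,x)g(t,y)=e^{\theta(f(y)-f(x))}-1.
\]
Hence, with $x_{k+1}=x_1$, the cumulant series is
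\begin{equation}\label{Cumul}
\sum_{k\ge1}\frac{(-1)^{k-1}}k\int_{\R^{2k}}\prod_{l=1}^k\hk_\tau(x_l,y_l)\big(e^{\theta(f(y_l)-f(x_l))}-1\big)\hat R(t,y_l;s,x_{l+1})\,dx_l\,dy_l.
\end{equation}
In every term one of $x_l,y_l$ lies in $\operatorname{supp}f$, so $x_l^2+y_l^2\le C+2(x_l-y_l)^2$. By our choice of $\tau$, all these integrals converge absolutely.

\medskip
\noindent{\bf Step 2.} The same observation and the Lipschitz property give, for $1\le n\le4$,
\[
\iint\hk_\tau(x,y)|f(y)-f(x)|^ne^{B(x^2+y^2)}dx\,dy\le C\int\tau^{-1/2}|u|^ne^{-u^2/8\tau}du\le C\tau^{n/2}.
\]
Only the terms with $k\le n$ contribute to the coefficient of $\theta^n$ in \eqref{Cumul}. So the $n$-th cumulant is at most $C(M+M^n)\tau^{n/2}$ in absolute value, and
\[
\E|\xi_t(f)-\xi_s(f)|^4\le C(M+M^4)|t-s|^2.
\]
By subdivision and Minkowski's inequality, this extends to all $s,t\in I$.

\medskip
\noindent{\bf Step 3.} Kolmogorov's criterion \cite[Theorem I.2.1]{RY} gives \eqref{Holder} with $s,t$ restricted to the dyadic points of $I$. In particular, $\xi_t(f)$ is almost surely bounded on these points. It is lower semicontinuous in $t$, being a sum of nonnegative continuous functions. It is therefore bounded on all of $I$.

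Apply this to functions $f\ge{\bf 1}_{[-n,n]}$ for $n\in\N$. Almost surely, the configuration is then locally finite at every $t\in I$, so $|\hat\cL_i(t)|\to\infty$ as $|i|\to\infty$. By Dini's theorem, applied to the monotone family $\arctan\hat\cL_i$, the divergence is uniform on $I$. This proves the first assertion. It follows that $\xi_t(f)$ is continuous, which gives \eqref{Holder} in full.
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{Barrier}
Fix a nondegenerate compact interval $V$ and $\epsilon>0$. There are $N\in\N$ and $\eta>0$, depending only on $M,B,I,V,\epsilon$, such that the following hold with probability at least $1-\epsilon$.
\begin{enumerate}
\item[(i)] At each time in $I$, at most $N$ curves take values in $V$.
\item[(ii)] For each $s\in I$, some level $y\in V$ is visited by no curve during $I\cap[s-\eta,s+\eta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
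Lemma \ref{Moment} with $f\ge{\bf 1}_V$ gives an $N$ for which (i) has probability at least $1-\epsilon/2$. Choose $N+1$ disjoint open subintervals of $V$. Let $f_0,\dots,f_N$ be tent functions supported in them, with peaks $f_l(y_l)=1$. By \eqref{Holder} there is $\eta>0$ such that, with probability at least $1-\epsilon/2$,
\[
|\xi_t(f_l)-\xi_s(f_l)|<1\qquad\text{for all $l$ and all $s,t\in I$ with $|t-s|\le\eta$.}
\]
Suppose that both events occur, and fix $s$. By (i), one of the subintervals is empty at time $s$, so $\xi_s(f_l)=0$ for some $l$. Then $\xi_t(f_l)<1$ for $|t-s|\le\eta$, and no curve visits $y_l$ at these times.
\end{proof}

Give $\overline\R=[-\infty,\infty]$ the metric $|\arctan x-\arctan y|$. The \emph{height function} of a lift $\cL$ is $H(t,x)=\max\{i:\cL_i(t)>x\}$. It is finite by Proposition \ref{Ray}(a) and Lemma \ref{Moment}.

\begin{proposition}\label{Tight}
Consider a family of lifts, each viewed in a frame in which $\hat R^{(1)}$ is $(M,B)$-bounded on $I$, with common $M,B$.
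\begin{enumerate}
\item[(a)] The laws of all their curves form a tight family on $C(I,\overline\R)$.
\item[(b)] If all the frames are $(0,0,0,1)$, then for each compact interval $V$ the variables $\max_{I\times V}H-\min_{I\times V}H$ form a tight family.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\rho>0$, choose finitely many nondegenerate compact intervals $V\subset\R$ such that every subinterval of $\overline\R$ of diameter at least $\rho$ contains one of them. Suppose that Lemma \ref{Barrier}(ii) holds for each, and let $\eta$ be the smallest of the corresponding constants. Then no curve moves a distance $\rho$ within time $\eta$. Since $\overline\R$ is compact, (a) follows from the Arzel\`a--Ascoli theorem.

For (b), work on the event in Lemma \ref{Barrier}. At a fixed time, $H$ varies by at most $N$ over $V$. It is constant along each horizontal segment given by (ii). So its oscillation on $I\times V$ is at most $N(|I|/\eta+2)$.
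\end{proof}

\subsection{Uniform curve separation}

\begin{proposition}\label{Sep}
Take $v,\delta$ as in \eqref{Std}. There are $C,c>0$, depending only on $v$, $\delta$ and an upper bound for $\|\omega\|$, such that every lift $\cL$ of $K_\omega$ satisfies
\[
\P\big(\cL_i(t)=-2vt\text{ for some $i$ and some }t\ge T\big)\le Ce^{-cT}\qquad\text{for }T\ge0.
\]
In particular, $H(t,-2vt)$ is almost surely constant for large $t$. If $\omega$ is balanced, then the ensemble \eqref{Bal} satisfies \eqref{Norm}.
\end{proposition}

\begin{proof}
Use the frame of Proposition \ref{Ray}(b), in which the ray becomes the level $0$. Let $f$ be a tent function with $f(0)=1$. If a curve meets the ray during $[T,T+1]$, then $\sup_{[0,1]}\xi_s(f)\ge1$. By Lemma \ref{Moment} with $M=Ce^{-cT}$, this has probability at most
\[
\P\big(\xi_0(f)\ge\tfrac12\big)+\P\Big(\sup_{s\in[0,1]}|\xi_s(f)-\xi_0(f)|\ge\tfrac12\Big)\le Ce^{-cT}.
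\]
Summing over $T,T+1,\dots$ gives the bound and the eventual constancy.

Now let $\omega$ be balanced. By Proposition \ref{Known}(c), applied to $\omega'$, the number of curves above the ray converges in probability to the number of poles below $v$, counted with multiplicity. This number is $\kappa(v)+J_a^-$. After the shift in \eqref{Bal}, the eventual value of $H(t,-2vt)$ is therefore $\kappa(v)$.
\end{proof}

\section{Finite-dimensional convergence}\label{S4}
We need the long-time limits before we know that the curves of $\cL^\omega$ are finite. The next statement therefore allows infinite values.

\begin{proposition}\label{FD}
Let $\omega$ be singular. Let $Y_i(t)$, for $i\in\Z$ and $t\in\R$, be $\overline\R$-valued random variables that are nonincreasing in $i$. Suppose that at any finite set of times their finite values form a determinantal process with kernel $K_\omega$. Suppose also that for each regular $v$,
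\begin{equation}\label{Weak}
\lim_{t\to\infty}\P\big(Y_{\kappa(v)}(t)>-2vt>Y_{\kappa(v)+1}(t)\big)=1.
\end{equation}
Then the limits in Theorem \ref{T3} hold for $Y$ in the sense of finite-dimensional distributions. In particular, $\P(|Y_i(t)|=\infty)\to0$ as $t\to\infty$, for every $i$.
\end{proposition}

\begin{proof}
Fix a finite set $\mathsf S$ of rescaled times. By Proposition \ref{Limits} and Remark \ref{Ident}, the rescaled point processes on $\mathsf S\times\R$ converge to those of the claimed limits. It remains to identify the labels. We do this for case (a) in Step 1 and for the other two cases in Step 2.

\medskip
\noindent{\bf Step 1.} Choose $v<q<v'$ in the two gaps adjacent to $q$. Then $\kappa(v)=k$ and $\kappa(v')=k+m$. By \eqref{Weak}, with probability tending to one, the points between the two rays at each time $Ts$, $s\in\mathsf S$, are exactly $Y_{k+1}(Ts),\dots,Y_{k+m}(Ts)$.

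In the frame these rays are at heights $2(q-v)s\sqrt T\to\infty$ and $2(q-v')s\sqrt T\to-\infty$. So the processes formed by these $m$ points alone have the same vague limit. That limit has exactly $m$ points at each time. Vague convergence of $m$-point measures to an $m$-point measure forces convergence of the ordered points, which proves (a).

\medskip
\noindent{\bf Step 2.} In cases (b) and (c), fix $v$ in the attached gap. Then $\kappa(v)=J_a^+$ in case (b) and $\kappa(v)=-J_a^-$ in case (c). Let $\ell_T(s)$ be the height of the ray $x=-2vt$ in the frame, at rescaled time $s$. In case (b), $\ell_T(s)\sim T^2$. In case (c), \eqref{Compare} gives $\sigma_T^2=o(T)$ and $\ell_T(s)\sim2vT/\sigma_T$. In both cases $\ell_T(s)\to\infty$, and the original time is asymptotic to $T$.

Let $\hat Y_1(s)\ge\hat Y_2(s)\ge\cdots$ be the rescaled variables in Theorem \ref{T3}. By \eqref{Weak}, with probability tending to one, $\hat Y_i(s)$ is the $i$-th highest point below $\ell_T(s)$ for every $i$, or is $-\infty$ if there is no such point. By \eqref{Mean}, the expected number of points in $[A,\ell_T(s)]$ is
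\[
\hat R^{(2)}(s,A;s,A)-\hat R^{(2)}\big(s,\ell_T(s);s,\ell_T(s)\big).
\]
The second term tends to zero by Proposition \ref{Ray}(b). The first tends to the right side of \eqref{Lim}, which is $O(e^{-A})$ as $A\to\infty$, because $\Re(Z-W)\ge1$ on those contours.

Hence the points below $\ell_T(s)$ converge to the points of $\cL^{\rm Ai}(s)$ in the vague topology of $(-\infty,\infty]$, jointly for $s\in\mathsf S$. In this topology the $i$-th highest point is a continuous function at any configuration with infinitely many points. This proves (b) and (c).

The last assertion follows because every index occurs in one of the three cases.
\end{proof}

\section{Gibbsian line ensembles indexed by $\Z$}\label{S5}
We first prove that normalized Gibbsian lifts can be passed to a singular limit. Theorems \ref{T1} and \ref{T2} then follow from a uniqueness lemma.

\subsection{Passing to a singular limit}
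Call a lift $\cL$ of $K_\omega$ \emph{normalized} if it satisfies \eqref{Norm} for all regular $v$, and $t\mapsto\cL(-t)$ is a lift of $K_{\bar\omega}$ with the corresponding property. For balanced $\omega$, the ensemble \eqref{Bal} is normalized by Propositions \ref{Known}(b) and \ref{Sep}.

\begin{proposition}\label{Main}
Let $\omega_n\to\omega$ with $\omega$ singular. Let $\cL^n$ be a normalized lift of $K_{\omega_n}$ with the Brownian Gibbs property. Then every subsequence of $\cL^n$ has a further subsequence that converges weakly to a $\Z$-indexed normalized lift of $K_\omega$ with the Brownian Gibbs property.
\end{proposition}

\begin{proof}
In Step 1 we extract a limit with values in $\overline\R$ and control its labels. In Step 2 we identify its point processes, and in Step 3 we show that its curves are finite. Step 4 gives strict ordering and the Gibbs property.

\medskip
\noindent{\bf Step 1.} By \eqref{Stable} and Proposition \ref{Ray}(a), on each compact time interval the kernels $R_{\omega_n}$ are $(M,B)$-bounded with common constants for large $n$. By Proposition \ref{Tight}(a), we may pass to a subsequence along which $\cL^n$ converges weakly in $C(\Z\times\R,\overline\R)$. Call the limit $Y$. It satisfies $Y_i\ge Y_{i+1}$.

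Fix $v$ regular for $\omega$, and write $\kappa=\kappa_\omega(v)$. If no curve of $\cL^n$ meets the ray from time $T$ on, then the inequalities \eqref{Norm} already hold from time $T$. So \eqref{Stable} and Proposition \ref{Sep} give, for all large $n$ and all $T\ge0$,
\begin{equation}\label{Anchor}
\P\big(\cL^n_\kappa(t)>-2vt>\cL^n_{\kappa+1}(t)\text{ for all }t\ge T\big)\ge1-Ce^{-cT},
\end{equation}
with $C,c$ independent of $n$. By the Portmanteau theorem, $Y$ satisfies the same bound with weak inequalities. Applying this at points $v'<v<v''$ of the same gap shows that $Y$ satisfies \eqref{Norm}.

We next claim that for compact intervals $I,V$ and $\epsilon>0$ there is $k$ such that, for all large $n$,
\begin{equation}\label{Confine}
\P\big(\cL^n_{-k}\ge\max V\text{ and }\cL^n_k\le\min V\text{ on }I\big)\ge1-\epsilon.
\end{equation}
Choose $T$ with $Ce^{-cT}\le\epsilon/2$ in \eqref{Anchor}, and enlarge $I\times V$ to contain $(T,-2vT)$. With probability at least $1-\epsilon/2$, the height function of $\cL^n$ equals $\kappa$ at this point. By Proposition \ref{Tight}(b), there is then $k$ such that $|H|<k$ on $I\times V$ with probability at least $1-\epsilon$. This proves \eqref{Confine}. The event in \eqref{Confine} is closed, so the bound also holds for $Y$.

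\medskip
\noindent{\bf Step 2.} Let $f$ be continuous with support in $V$, and set $f(\pm\infty)=0$. On the event in \eqref{Confine}, only indices $|i|<k$ contribute to $\sum_if(\cL_i^n(t))$ for $t\in I$. The same holds for $Y$. Hence, at any finite set of times, the point processes of $\cL^n$ converge to the one formed by the finite values of $Y$. By Lemma \ref{Growth}(b), this process is determinantal with kernel $K_\omega$.

Thus Proposition \ref{FD} applies to $Y$. The same reasoning applies to $t\mapsto Y(-t)$ and $\bar\omega$. We conclude that for every $i$,
\begin{equation}\label{Ends}
\lim_{t\to\pm\infty}\P(|Y_i(t)|=\infty)=0.
\end{equation}

\medskip
\noindent{\bf Step 3.} Fix $i\in\Z$ and $T,A,\epsilon>0$. By \eqref{Confine} there is $k>i$ such that, for large $n$, $\cL_k^n\le0$ on $[-T,T]$ with probability at least $1-\epsilon$. Consider the event that this holds and that $\cL_i^n(\pm T)\le A$. It is determined by the values of $\cL^n$ off $\{i,\dots,k-1\}\times(-T,T)$.

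On this event we use the Gibbs property and monotonicity. The conditional law of $\cL_i^n,\dots,\cL_{k-1}^n$ is dominated by the avoiding law with no ceiling, floor $0$, and both endpoints of curve $j$ at $A+k-j$. This law does not depend on $n$. So there is $A'<\infty$ such that, for large $n$,
\[
\P\Big(\cL_i^n(\pm T)<A,\ \max_{[-T,T]}\cL_i^n>A'\Big)\le2\epsilon.
\]
The event is open, so the bound passes to $Y$. Letting $\epsilon\to0$ and then $A\to\infty$, we get
\[
\P\Big(\max_{[-T,T]}Y_i=\infty\Big)\le\P(Y_i(T)=\infty)+\P(Y_i(-T)=\infty).
\]
The left side is nondecreasing in $T$, and the right side tends to zero by \eqref{Ends}. Hence almost surely no $Y_i$ takes the value $+\infty$. In particular, each integer belongs to the index set of $\cL^n$ for large $n$.

The value $-\infty$ is excluded by the mirror image of this argument. Choose $k$ with $-k<i$ and $\cL^n_{-k}\ge0$ on $[-T,T]$ with probability at least $1-\epsilon$. On the event that this holds and $\cL_i^n(\pm T)\ge-A$, the curves $\cL^n_{-k+1},\dots,\cL_i^n$ dominate a fixed avoiding law with ceiling $0$ and no floor. We conclude by \eqref{Ends} as before.

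Thus $Y\in C(\Z\times\R,\R)$ almost surely. On real-valued functions the topology of $C(\Z\times\R,\overline\R)$ is the usual one, so $\cL^n\Rightarrow Y$.

\medskip
\noindent{\bf Step 4.} Fix $k_1\le k_2$ and $\alpha<\beta$, and let $\partial Y$ denote the corresponding boundary data. Among boundary data with finite floor and ceiling, the admissible ones form an open set $O$. Let $F$ be a bounded continuous function of the curves $k_1,\dots,k_2$ on $[\alpha,\beta]$. For $d\in O$, let $\Gamma F(d)$ be its expectation under the avoiding law.

The function $\Gamma F$ is continuous on $O$. To see this, realize the free bridges as fixed centered bridges plus linear functions. When the data converge to a point of $O$, the indicator of avoidance converges almost surely, because touching without crossing has probability zero. The limiting probability of avoidance is positive, so dominated convergence applies.

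Let $G$ be a bounded continuous function of finitely many values off $\{k_1,\dots,k_2\}\times(\alpha,\beta)$. Let $\psi$ be a continuous $[0,1]$-valued function of the boundary data that vanishes off $O$. Then $\psi\,\Gamma F$, extended by zero, is bounded and continuous. So the Gibbs property of $\cL^n$ gives in the limit
\[
\E\big[F(Y)G(Y)\psi(\partial Y)\big]=\E\big[\Gamma F(\partial Y)\,G(Y)\psi(\partial Y)\big].
\]
Let $\psi\uparrow{\bf 1}_O$ and apply the monotone class theorem. It follows that, on the event $\{\partial Y\in O\}$, the conditional law of the curves $k_1,\dots,k_2$ is the avoiding law.

It remains to show that this event has probability one. At a fixed time the points of $Y$ are almost surely distinct, since their second factorial moment measure has a density. Take $k_1=-k$ and $k_2=k$. By \eqref{Confine}, $Y_{-k-1}>Y_{k+1}$ on $[\alpha,\beta]$ with probability tending to one as $k\to\infty$. For these blocks, therefore, $\P(\partial Y\in O)\to1$. On that event $Y_{-k},\dots,Y_k$ are almost surely strictly ordered on $[\alpha,\beta]$.

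Hence $Y$ is almost surely strictly ordered at all times. Its boundary data are then admissible for every block, and the Gibbs property follows. Steps 1 and 2 show that $Y$ is a normalized lift of $K_\omega$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{lemma}\label{Unique}
Two $\Z$-indexed lifts of $K_\omega$ that satisfy \eqref{Norm} for the same regular $v$ have the same law.
\end{lemma}

\begin{proof}
Let $\Omega\subset C(\Z\times\R,\R)$ be the Borel set of strictly ordered families that satisfy \eqref{Norm} for $v$ and in which only finitely many curves meet each compact set. By Proposition \ref{Ray}(a) and Lemma \ref{Moment}, both lifts lie in $\Omega$ almost surely. Consider the Borel map that sends an element of $\Omega$ to its unlabeled configurations at all rational times. We show that it is injective.

Suppose that $L,L'\in\Omega$ have the same image. An increasing bijection of $\Z$ is a shift. So for each rational $t$ there is $d(t)\in\Z$ with $L'_i(t)=L_{i+d(t)}(t)$ for all $i$. Given $t_0\in\R$, choose $j$ with $L_{j+1}(t_0)<L_0'(t_0)<L_{j-1}(t_0)$. By continuity, $d(t)=j$ for all rational $t$ near $t_0$. Since $\R$ is connected, $d$ is constant. By \eqref{Norm} it is zero, so $L=L'$.

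An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Section 15.A]{Ke}. The joint law of the configurations at rational times is determined by $K_\omega$. Therefore so is the law of the lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{Main} to the balanced parameters \eqref{Approx}. This gives a $\Z$-indexed normalized lift $\cL^\omega$ with the Brownian Gibbs property. By Lemma \ref{Unique}, its law does not depend on the subsequence, and its time reversal has the law of $\cL^{\bar\omega}$. This proves (a).

By (a), the point process at time zero is almost surely unbounded above. So every lift $\cL$ is $\Z$-indexed. Fix a regular $v$. By Proposition \ref{Sep}, the curves of $\cL$ eventually avoid the ray $x=-2vt$, and $H(t,-2vt)$ has an eventual value, which we write as $\kappa(v)+D$. Then $(\cL_{i+D})_{i\in\Z}$ is a lift that satisfies \eqref{Norm} for $v$. Lemma \ref{Unique} now gives both assertions about laws in (b).
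\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Whether $\omega_n$ is singular or balanced, $\cL^{\omega_n}$ is a normalized lift with the Brownian Gibbs property. By Proposition \ref{Main} and Lemma \ref{Unique}, every subsequence has a further subsequence that converges weakly to $\cL^\omega$.
\end{proof}

\section{Convergence to the long-time limits}\label{S6}
It only remains to combine the finite-dimensional limits of Section \ref{S4} with the regularity of Section \ref{S3}.

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}, Proposition \ref{FD} applies to $\cL^\omega$. So the three limits hold in the sense of finite-dimensional distributions.

By Proposition \ref{Limits}, on each compact interval of rescaled times, $\hat R^{(1)}$ is $(M,B)$-bounded uniformly for large $T$. Proposition \ref{Tight}(a) then shows that the rescaled curves are tight as continuous $\overline\R$-valued functions. The law of a continuous process is determined by its finite-dimensional distributions, so the rescaled curves converge weakly in that space to the stated limits. These limits are real-valued, so the convergence also holds for the usual topology of uniform convergence on compact sets.
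\end{proof}

\begin{thebibliography}{99}
\bibitem{AFM} M. Adler, P. L. Ferrari and P. van Moerbeke, \emph{Airy processes with wanderers and new universality classes}, Ann. Probab. 38 (2010), 714--769.
\bibitem{AH} A. Aggarwal and J. Huang, \emph{Strong characterization for the Airy line ensemble}, Invent. Math. 243 (2026), 293--605.
\bibitem{BCR} A. Borodin, I. Corwin and D. Remenik, \emph{Multiplicative functionals on ensembles of non-intersecting paths}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), 28--58.
\bibitem{BP} A. Borodin and S. P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. 132 (2008), 275--290.
\bibitem{CD} T. Claeys and A. Doeraene, \emph{Gaussian perturbations of hard edge random matrix ensembles}, Nonlinearity 29 (2016).
\bibitem{CDDF} A. Clay, E. Dimitrov, R. Ding and A. Fu, \emph{Long-time asymptotics for Airy wanderer line ensembles}, arXiv:2602.05585.
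\bibitem{CH} I. Corwin and A. Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. 195 (2014), 441--508.
\bibitem{D24} E. Dimitrov, \emph{Airy wanderer line ensembles}, arXiv:2408.08445.
\bibitem{D25} E. Dimitrov, \emph{Structural properties of the Airy wanderer line ensembles}, arXiv:2512.20593.
\bibitem{DSYZ} E. Dimitrov, S. Sarieddine, Z. Yang and Z. Zhou, \emph{The periodic Airy line ensembles}, arXiv:2610.16611.
\bibitem{DSY} E. Dimitrov, C. Serio and Z. Yang, \emph{The pinned half-space Airy line ensemble}, arXiv:2601.04546.
\bibitem{Ed} A. Edrei, \emph{On the generating function of a doubly infinite, totally positive sequence}, Trans. Amer. Math. Soc. 74 (1953), 367--383.
\bibitem{J} K. Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math. Phys. 242 (2003), 277--329.
\bibitem{KT} M. Katori and H. Tanemura, \emph{Complex Brownian motion representation of the Dyson model}, Electron. Commun. Probab. 18 (2013).
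\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{PS} M. Pr\"ahofer and H. Spohn, \emph{Scale invariance of the PNG droplet and the Airy process}, J. Stat. Phys. 108 (2002), 1071--1106.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.
\end{thebibliography}

\end{document}
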